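\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Ae}{\mathrm{A}}
\DeclareMathOperator{\im}{im}

\title[A limit of $\partial\bar\partial$-threefolds that is not strongly Gauduchon]{A limit of balanced $\partial\bar\partial$-threefolds with no strongly Gauduchon metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a holomorphic family of simply connected compact complex threefolds $X_t$ with trivial canonical bundle. For $t\neq0$ the fibre $X_t$ is balanced and satisfies the $\partial\db$-lemma, while $X_0$ contains a null-homologous divisor and so has no strongly Gauduchon metric. This strengthens the non-closedness theorems of Latorre--Ugarte--Villacampa and Fino--Otal--Ugarte. It also disproves the assertion that every deformation limit of $\partial\db$-manifolds is strongly Gauduchon.
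\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric $\omega$ on a compact complex $n$-fold is \emph{balanced} if $d\omega^{n-1}=0$. It is \emph{strongly Gauduchon} (sG) if $\partial\omega^{n-1}$ is $\db$-exact. Latorre, Ugarte and Villacampa \cite{LUV} study the non-negative integers
\[
\mathbf f_k=\sum_{p+q=k}\bigl(h^{p,q}_{\BC}+h^{n-p,n-q}_{\BC}\bigr)-2b_k,
\qquad
\mathbf k_r=h^{1,1}_{\BC}+2\dim E_r^{0,2}-b_2 .
\]
Here $h^{p,q}_{\BC}$ are the Bott--Chern numbers and $E_r$ is the Fr\"olicher spectral sequence. The $\partial\db$-lemma is equivalent to the vanishing of all $\mathbf f_k$ \cite{AT}. It implies that all $\mathbf k_r$ vanish and that $E_1=E_\infty$.

\subsection*{Previous results}
Building on \cite{COUV}, Theorem 4.12 of \cite{LUV} gives a family of nilmanifolds with the following properties. The fibres over $t\ne0$ are balanced and have $\mathbf f_2=\mathbf k_1=0$ and $E_1=E_\infty$. The central fibre has none of these properties and is not sG. No fibre of this family satisfies the $\partial\db$-lemma.

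Angella and Kasuya \cite{AK} then proved that the $\partial\db$-lemma is not closed under deformation. Fino, Otal and Ugarte \cite[Theorem 5.2]{FOU} found a family of balanced $\partial\db$-threefolds whose limit is neither balanced nor a $\partial\db$-manifold. Their limit is still sG.

The result of \cite{FOU} was regarded as optimal in this respect. Popovici \cite[Theorem 1.4 and Proposition 4.1]{P1} asserts that \emph{every} limit of $\partial\db$-manifolds is sG, and this assertion is quoted in \cite{LUV,FOU,P2}. We show that it is false.

\subsection*{The new result}

\begin{theorem}\label{main}
There is a proper holomorphic submersion $\pi\colon\mathcal X\to\Delta$ onto a disc whose fibres $X_t$ are simply connected threefolds with trivial canonical bundle, $b_2=17$ and $b_3=36$, and which has the following properties.
\begin{enumerate}
\item[(a)] For every $t\ne0$, the fibre $X_t$ satisfies the $\partial\db$-lemma and has a balanced metric.
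\item[(b)] The fibre $X_0$ contains a smooth compact complex surface whose class in $H^2(X_0,\R)$ is zero. In particular $X_0$ has no sG metric.
\item[(c)] We have $\mathbf f_k(X_0)>0$ for $1\le k\le5$ and $\mathbf k_r(X_0)>0$ for all $r$. The Fr\"olicher spectral sequence of $X_0$ degenerates at $E_2$ but not at $E_1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In every dimension $n\ge3$ there is a holomorphic family of simply connected compact complex manifolds whose fibres over $t\neq0$ are balanced $\partial\db$-manifolds and whose central fibre is not sG.
\end{corollary}

The bound $n\ge3$ is sharp, since a compact complex surface with even $b_1$ is K\"ahler.

Theorem~\ref{main} is compatible with Popovici's later theorem \cite[Theorem 1.5]{P2}. That theorem gives a weaker kind of metric, called $E_r$-sG, on a limit whose spectral sequence degenerates at $E_r$; in our example $r=2$. We make no claim about limits of K\"ahler or Moishezon manifolds. According to the recent preprints \cite{Li,LS}, limits of K\"ahler manifolds with $c_1=0$ lie in Fujiki's class $\mathcal C$, and hence are sG. Our example shows that the sG conclusion fails if ``K\"ahler'' is weakened to ``balanced and $\partial\db$''.

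\subsection*{Method}
We start from a Kummer-type quotient of a nilmanifold and perform two logarithmic transformations, in the spirit of Kodaira. The local model is a principal elliptic bundle over an open part of a K3 surface, as in \cite{GP}. This produces $X_0$, with two null-homologous Hopf surfaces (Section~\ref{sec:con}). We show that $X_0$ satisfies the $\partial\db$-lemma in bidegree $(2,2)$ (Sections~\ref{sec:dol} and~\ref{sec:aep}). The method of Tian and Todorov then gives a deformation along which $h^{0,1}$ drops to zero, and this forces the full $\partial\db$-lemma (Section~\ref{sec:def}). The balanced metrics are obtained by gluing closed $(2,2)$-forms, an idea used for conifold transitions in \cite{FLY} (Section~\ref{sec:bal}).

\subsection*{Standard facts}
We write $H^{p,q}$, $H^{p,q}_{\BC}$ and $H^{p,q}_{\Ae}$ for Dolbeault, Bott--Chern and Aeppli cohomology. We use the following known results.
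\begin{enumerate}
\item[(F1)] The Dolbeault cohomology of a nilmanifold with a nilpotent complex structure is computed by left-invariant forms \cite{CFGU}.
\item[(F2)] Blowing up a smooth connected curve in a compact threefold leaves $H^{p,0}$ and $H^{0,q}$ unchanged and raises $h^{1,1}$ by one. The product of a $\partial\db$-manifold with a projective space is a $\partial\db$-manifold. See \cite{St}.
\item[(F3)] Integration gives a perfect pairing between $H^{p,q}_{\BC}$ and $H^{n-p,n-q}_{\Ae}$. Both groups are kernels of self-adjoint elliptic operators \cite{Sc}. Hence their dimensions are upper semicontinuous in families, and the harmonic projections vary smoothly when the dimension is constant \cite[Chapter 7]{Ko}.
\item[(F4)] Let $\Omega$ be a nowhere vanishing holomorphic volume form and let $\mu,\mu'\in A^{0,1}(T^{1,0})$. If $\mu\lrcorner\Omega$ and $\mu'\lrcorner\Omega$ are $\partial$-closed, then $[\mu,\mu']\lrcorner\Omega$ is $\partial$-exact \cite{Ti,To}.
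\item[(F5)] On a threefold, every strictly positive $(2,2)$-form is the square of a Hermitian metric \cite{Mi}.
\end{enumerate}
We also use repeatedly that a $\partial$-exact holomorphic $3$-form $u$ on a compact threefold is zero, because $\int u\wedge\bar u=0$ by Stokes' theorem.

\section{The central fibre}\label{sec:con}

\subsection{A Kummer-type threefold}
Let $E=\C/\Z[i]$. Let $M$ be the quotient of $\C\times E\times E$ by the action
\[
m\cdot(z,w,\zeta)=(z+m,\ w+2\bar m\zeta,\ \zeta),\qquad m\in\Z[i].
\]
This is a nilmanifold with a nilpotent complex structure. A basis of left-invariant $(1,0)$-forms is
\[
\alpha=dz,\qquad \beta=dw-2\bar z\,d\zeta,\qquad \tau=d\zeta,
\]
and
\begin{equation}\label{str}
d\alpha=d\tau=0,\qquad d\beta=2\,\tau\wedge\bar\alpha .
\end{equation}
The involution $\iota(z,w,\zeta)=(-z,-w,\zeta)$ acts on $M$.

Near $z=m/2$, for $m\in\{0,1,i,1+i\}$, we use the coordinates $(z-m/2,\ w-\bar m\zeta,\ \zeta)$, and call them $(z,w,\zeta)$ again. In these coordinates $\iota,\alpha,\beta,\tau$ are given by the same formulas as above. So the fixed locus of $\iota$ consists of $16$ elliptic curves. Let $\widetilde M$ be the blow-up of $M$ along these curves, and put
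\[
Y=\widetilde M/\iota .
\]
This is a smooth threefold, and $z$ induces a map $Y\to E/\pm1=\PP^1$. Each of its four singular fibres has a neighbourhood $N\times E$. Here $\zeta$ is the coordinate on the factor $E$, and $N$ is the minimal resolution of
\[
\{(z,w)\in\C\times E:\ |z|<1/5\}/\pm1 .
\]
The form $dz\wedge dw$ extends to a nowhere vanishing holomorphic form on $N$.

The four copies of $N$ contain $16$ exceptional $(-2)$-curves $C_1,\dots,C_{16}$. Unless we say otherwise, $N$ denotes the copy with $m=0$, and it contains $C_1,\dots,C_4$. The zero set $F$ of the function $z^2$ on $N$ consists of these four curves and a smooth rational curve $C_0$ meeting each of them. Put $N'=\{|z|\le1/6\}\subset N$.

Near $C_j$, translate $w$ so that $C_j$ lies over $z=w=0$, and put
\[
r^2=|z|^2+|w|^2,\qquad B_j=\{r<1/10\}.
\]
Then $B_j$ is a disc bundle in $\OO_{\PP^1}(-2)$, on which $r^4$ is the squared fibre norm. Let $s_j$ be the canonical section of $\OO(C_j)$. Choose a Hermitian metric on $\OO(C_j)$ such that $|s_j|^2=r^4e^{r^4}$ near $C_j$ and $|s_j|=1$ outside $\{r<1/20\}$. Its Chern form $\delta_j$ is a closed real $(1,1)$-form supported in $\{r\le1/20\}$. It is negative definite near $C_j$, and
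\[
\int_{C_j}\delta_j=\int_{B_j}\delta_j^2=-2 .
\]

\subsection{Two logarithmic transformations}
Cover $N$ by open sets $U_a$ on which $C_1$ and $C_2$ have equations $f_{1,a}$ and $f_{2,a}$. Over $U_a\setminus(C_1\cup C_2)$ put
\begin{equation}\label{log}
\zeta_a=\zeta-\frac1{2\pi i}\bigl(\log f_{1,a}+i\log f_{2,a}\bigr)\in E .
\end{equation}
This is well defined modulo $\Z[i]$. The differences $\zeta_a-\zeta_b$ extend to holomorphic maps $U_a\cap U_b\to E$. So they define a holomorphic principal $E$-bundle $\varpi\colon P\to N$, which \eqref{log} identifies with $N\times E$ over $N\setminus(C_1\cup C_2)$.

Let $X$ be the compact threefold obtained from $Y$ by replacing $N\times E$ with $P$. This will be the central fibre. Put $D_j=\varpi^{-1}(C_j)$ for $j=1,2$; these are Hopf surfaces.

On $X$, the form $\tau$ is closed and meromorphic, with logarithmic poles along $D_1\cup D_2$. By \eqref{log},
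\[
\theta=\tau-\frac1{2\pi i}\bigl(\partial\log|s_1|^2+i\,\partial\log|s_2|^2\bigr)
\]
is a smooth $(1,0)$-form on $X$. It is a connection form on $P$. It equals $\tau$ except over the parts $\{r<1/20\}$ of $B_1$ and $B_2$. We have
\begin{equation}\label{dtheta}
d\theta=c,\qquad\text{where } c:=\delta_1+i\delta_2 .
\end{equation}
In particular $\db\bar\theta=0$ and $\partial\bar\theta=\bar c$.

Choose a smooth even real function $\phi$ on the elliptic curve with coordinate $z$, equal to $|z-m/2|^2$ on each of the four discs $|z-m/2|\le 1/5$. Put
\[
\sigma=\alpha\wedge\beta+2\,\partial\phi\wedge\tau,\qquad
\lambda=\alpha\wedge\bar\alpha-\partial\db\phi .
\]
Over the four discs, $\sigma=dz\wedge dw$ and $\lambda=0$. So both forms are smooth on $X$ and on $Y$. By \eqref{str},
\begin{equation}\label{dsigma}
d\sigma=2\,\lambda\wedge\tau .
\end{equation}
The form $\Omega=\sigma\wedge\theta$ equals $dz\wedge dw\wedge d\zeta$ away from $D_1\cup D_2$, and equals $dz\wedge dw\wedge d\zeta_a$ over $U_a$. It is therefore a nowhere vanishing holomorphic $3$-form on $X$.

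\begin{lemma}\label{top}
The threefold $X$ is simply connected and has Euler characteristic $e(X)=0$. The class of $D_1$ in $H^2(X,\R)$ is zero, and $X$ has no sG metric.
\end{lemma}

\begin{proof}
The map $X\to\PP^1$ is a torus bundle away from four points, and its singular fibres are $E$-bundles. So $e(X)=0$.

The map $\zeta$ makes $X\setminus(D_1\cup D_2)=Y\setminus((C_1\cup C_2)\times E)$ a smooth fibre bundle over $E$. Its fibre over $0$ is $S\setminus(C_1\cup C_2)$, where $S$ is the Kummer K3 surface of $E\times E$. For $j=1,2$, let $(0,w_j)$ be the point under $C_j$. The strict transform of $(E\times\{w_j\})/\pm1$ is a sphere meeting $C_1\cup C_2$ transversally in one point, which lies on $C_j$. So the meridians of $C_1$ and $C_2$ are trivial, and the fibre is simply connected. Hence $\pi_1(X\setminus(D_1\cup D_2))=\pi_1(E)=\Z[i]$. By \eqref{log}, the meridians of $D_1$ and $D_2$ represent $1$ and $i$. Thus $\pi_1(X)=1$.

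The class of $D_1$ is represented by $\delta_1=d(\operatorname{Re}\theta)$, so it is zero. Suppose that $\omega$ is a Hermitian metric with $\partial\omega^2=\db u$, where $u$ has type $(3,1)$. Then $\omega^2-u-\bar u$ is closed, and its integral over $D_1$ is $\int_{D_1}\omega^2>0$. This is a contradiction.
\end{proof}

\section{Dolbeault cohomology}\label{sec:dol}

\begin{lemma}\label{hY}
We have $h^{0,1}(Y)=h^{0,2}(Y)=h^{1,0}(Y)=1$, $h^{2,0}(Y)=0$ and $h^{1,1}(Y)=20$.
\end{lemma}

\begin{proof}
The map $\widetilde M\to Y$ is a double cover branched along a smooth divisor, so $H^{p,q}(Y)=H^{p,q}(\widetilde M)^\iota$. We compute $H^{p,q}(M)^\iota$ by (F1) and \eqref{str}.

In bidegrees $(0,1)$, $(0,2)$ and $(1,0)$, the left-invariant forms fixed by $\iota$ are spanned by $\bar\tau$, $\bar\alpha\wedge\bar\beta$ and $\tau$ respectively. Each gives a nonzero class. In bidegree $(2,0)$ there is only $\alpha\wedge\beta$, which is not $\db$-closed. In bidegree $(1,1)$ a basis is
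\[
\tau\wedge\bar\tau,\quad \alpha\wedge\bar\alpha,\quad \alpha\wedge\bar\beta,\quad \beta\wedge\bar\alpha,\quad \beta\wedge\bar\beta .
\]
The first four are $\db$-closed and the last is not. Since $\db\tau=0$, we get $\dim H^{1,1}(M)^\iota=4$. By (F2), the blow-up adds the classes of the $16$ exceptional divisors, which are $\iota$-invariant.
\end{proof}

\begin{lemma}\label{cpt}
Let $g$ be a smooth $\db$-closed form on $N'$ which has type $(1,0)$, or has type $(0,1)$, or is a function vanishing on $F$. Then $c\wedge g$ is $\db$ of a smooth form with compact support in the interior of $N'$. Moreover $c\wedge c=\db\psi$ for a smooth $(2,1)$-form $\psi$ with compact support in the interior of $N'$.
\end{lemma}

\begin{proof}
Write $\sim$ for equality in the compactly supported Dolbeault cohomology of the interior of $N'$. This cohomology can be computed with smooth forms or with currents. The Poincar\'e--Lelong formula gives $\delta_j\sim[C_j]$, so $\delta_j\wedge g$ is cohomologous to the push-forward of $g|_{C_j}$. As $C_j\cong\PP^1$, this restriction is zero or $\db$-exact. This proves the first assertion.

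In the same way $\delta_j^2\sim-2[x_j]$, where $x_j=C_j\cap C_0$. The points $x_1$ and $x_2$ are $\db$-cohomologous on $C_0$. Hence $c\wedge c=\delta_1^2-\delta_2^2\sim0$.
\end{proof}

\begin{proposition}\label{hX}
The threefold $X$ has
\[
h^{0,1}=h^{0,2}=1,\qquad h^{1,0}=h^{2,0}=0,\qquad h^{1,1}=h^{2,1}=18 .
\]
The classes $[\partial\bar\theta]\in H^{1,1}(X)$ and $[\partial\bar\sigma]\in H^{1,2}(X)$ are nonzero.
\end{proposition}

\begin{proof}
\emph{Step 1: a common model for $X$ and $Y$.}
Let $V$ be $X$ or $Y$. The group $E$ acts on the part of $V$ over $N$, with generator $Z=\partial/\partial\zeta$. Let $\mathcal B(V)$ be the complex of smooth forms on $V$ which are $E$-invariant over $N'$.

The quotient of the full Dolbeault complex by $\mathcal B(V)$ is the complex of smooth forms over $N'$ with zero $E$-average. On this complex the operator $\db i_{\bar Z}+i_{\bar Z}\db=L_{\bar Z}$ is invertible, by Fourier expansion along $E$. So the quotient is acyclic, and $\mathcal B(V)$ computes $H^{p,q}(V)$.

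Over $N'$, an element of $\mathcal B(Y)$ has the form $u_0+\tau\wedge u_1+\bar\tau\wedge u_2+\tau\wedge\bar\tau\wedge u_3$, where the $u_k$ are forms on $N'$. Replacing $\tau,\bar\tau$ by $\theta,\bar\theta$ identifies $\mathcal B(Y)$ and $\mathcal B(X)$ with one bigraded vector space $\mathcal B$. By \eqref{dtheta}, the two differentials are related by
\[
\db_X=\db_Y+c\wedge i_Z .
\]

Let $\mathcal Q$ be the $\db$-complex of forms $g_0+g_1\wedge\bar\tau$, where $g_0,g_1$ are smooth forms on $N'$. Contraction with $Z$ over $N'$ is a surjection $\mathcal B\to\mathcal Q$. It anticommutes with both differentials, and the two differentials agree on its kernel $\mathcal B'$. We obtain exact sequences
\begin{equation}\label{les}
H^{p-1,q-1}(\mathcal Q)\xrightarrow{\kappa_V}H^{p,q}(\mathcal B')\to H^{p,q}(V)\to
H^{p-1,q}(\mathcal Q)\xrightarrow{\kappa_V}H^{p,q+1}(\mathcal B'),
\end{equation}
in which $\kappa_X[g]=\kappa_Y[g]+[c\wedge g]$.

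\emph{Step 2: the Hodge numbers.}
Taking $p=0$ gives $H^{0,q}(X)=H^{0,q}(Y)$. By Lemma~\ref{cpt}, $\kappa_X=\kappa_Y$ on $H^{1,0}(\mathcal Q)$. So $h^{2,0}(X)=h^{2,0}(Y)=0$.

Now let $q\in\{0,1\}$, and put $e_0=1$, $e_1=\bar\tau$. Define $\varepsilon\colon H^{0,q}(\mathcal Q)\to\C$ by $\varepsilon(f)=f|_F$ for $q=0$ and $\varepsilon[g_0+f\bar\tau]=f|_F$ for $q=1$. In both cases $f$ is holomorphic, hence constant on $F$. Lemma~\ref{cpt} gives
\[
\kappa_X=\kappa_Y+\varepsilon(\,\cdot\,)\,[c\wedge e_q]\quad\text{on }H^{0,q}(\mathcal Q).
\]
We have $\varepsilon(e_q)=1$. We have $\kappa_Y(e_q)=0$, because $\tau\wedge e_q$ is closed on $Y$. Finally $[c\wedge e_q]\notin\im\kappa_Y$, because its image in $H^{1,q+1}(Y)$ restricts nontrivially to $C_1\times E$. Therefore, on $H^{0,q}(\mathcal Q)$,
\begin{equation}\label{kerim}
\ker\kappa_X=\ker\kappa_Y\cap\ker\varepsilon,\qquad
\im\kappa_X=\im\kappa_Y\oplus\C[c\wedge e_q].
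\end{equation}
So the kernel and the cokernel each lose one dimension in passing from $Y$ to $X$. By \eqref{les} and Lemma~\ref{hY}, $h^{1,0}(X)=0$ and $h^{1,1}(X)=18$.

Since $K_X$ is trivial, Serre duality gives $\chi(\OO_X)=0$. It also gives $e(X)=2\chi(\OO_X)-2\chi(\Omega^1_X)$, so $\chi(\Omega^1_X)=0$. As $h^{1,0}=0$ and $h^{1,3}=h^{2,0}=0$, we get $h^{2,1}=h^{1,2}=h^{1,1}=18$.

\emph{Step 3: the two classes.}
Suppose that $\partial\bar\theta=\bar c$ is $\db$-exact on $X$. By \eqref{les} and \eqref{kerim}, $[\bar c]$ is then a multiple of $[c]$ in $H^{1,1}(Y)$. Integration over $C_1$ and $C_2$ shows that this is false.

Suppose that $\partial\bar\sigma=-2\lambda\wedge\bar\tau$ is $\db$-exact on $X$. In the same way, $[\lambda\wedge\bar\tau]=k[c\wedge\bar\tau]$ in $H^{1,2}(Y)$ for some $k\in\C$. Restriction to $C_1\times E$ gives $k=0$. So the pull-back of $\lambda\wedge\bar\tau$ to $\widetilde M$ is $\db$-exact. But $\tau\wedge\beta\wedge\bar\beta$ is $\db$-closed, and
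\[
\int_M\lambda\wedge\bar\tau\wedge\tau\wedge\beta\wedge\bar\beta
=\int_M\alpha\wedge\bar\alpha\wedge\bar\tau\wedge\tau\wedge\beta\wedge\bar\beta\ne0 .
\]
This is a contradiction.
\end{proof}

\section{The $\partial\db$-lemma in bidegree $(2,2)$}\label{sec:aep}

Let $\psi$ be as in Lemma~\ref{cpt}. Since $N$ is a surface, $\partial\psi=0$, so $d\psi=c\wedge c$. Hence
\[
v_0=\theta\wedge c-\psi
\]
is a closed $(2,1)$-form on $X$, with compact support in $P$. Put $I=\int_E\tau\wedge\bar\tau\ne0$.

\begin{lemma}\label{basis}
There are closed $(2,1)$-forms $v_1,\dots,v_{16}$ on $X$ such that the matrix $\bigl(\int_Xv_j\wedge\bar v_k\bigr)_{0\le j,k\le16}$ is diagonal and invertible.
\end{lemma}

\begin{proof}
For $3\le j\le16$ put $v_j=\tau\wedge\delta_j=\theta\wedge\delta_j$. The $\delta_j$ have disjoint supports, and forms of degree greater than $4$ on $N$ vanish. So $v_0,v_3,\dots,v_{16}$ are pairwise orthogonal, and
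\[
\int_Xv_0\wedge\bar v_0=I\int_Nc\wedge\bar c=-4I,\qquad \int_Xv_j\wedge\bar v_j=-2I\quad(j\ge3).
\]

The forms $u_1=\tau\wedge\alpha\wedge\bar\beta$ and $u_2=\tau\wedge\beta\wedge\bar\alpha$ on $M$ are closed and $\iota$-invariant. The matrix $(\int_Mu_j\wedge\bar u_k)$ is diagonal and invertible. Near each fixed curve,
\[
u_1=\tau\wedge\partial\db(z\bar w)+d(z^2\tau\wedge\bar\tau),\qquad
u_2=\tau\wedge\partial\db(w\bar z).
\]
Let $\chi_0(r)$ be a cutoff function, equal to $0$ near $[0,1/20]$ and to $1$ near $1/10$. Define $v_1=u_1$ and $v_2=u_2$ away from the parts of $X$ over the $B_j$. Over each $B_j$ define
\[
v_1=\tau\wedge\partial\db(\chi_0z\bar w)+d(z^2\tau\wedge\bar\theta),\qquad
v_2=\tau\wedge\partial\db(\chi_0w\bar z).
\]
The function $z^2$ vanishes on $D_1\cup D_2$, so $z^2\tau$ is holomorphic. Hence $z^2\tau\wedge\bar\theta$ is smooth and $\db$-closed, and $v_1,v_2$ are smooth closed $(2,1)$-forms on $X$.

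Over $B_j$, the displayed formulas give primitives of $v_1,v_2$ which agree near the boundary with primitives of $u_1,u_2$. By Stokes' theorem, $\int_Xv_k\wedge\bar v_l=\frac12\int_Mu_k\wedge\bar u_l$ for $k,l\in\{1,2\}$.

Finally, over each copy of $N$, each of $v_1,v_2$ is the sum of an exact form and a form $\theta\wedge\gamma$. Here $\gamma$ is a $(1,1)$-form on $N$ vanishing on the supports of the $\delta_j$. For $k\ne1,2$, the form $v_k$ is closed and compactly supported over one copy of $N$, and $\theta\wedge\gamma\wedge\bar v_k=0$ pointwise. So $v_1$ and $v_2$ are orthogonal to $v_k$.
\end{proof}

\begin{proposition}\label{aep}
The following hold on $X$.
\begin{enumerate}
\item[(i)] Every class in $H^2(X,\C)$, and every class in $H^{1,1}_{\Ae}(X)$, contains a closed $(1,1)$-form.
\item[(ii)] Every closed $\partial$-exact $(2,2)$-form is $\partial\db$-exact.
\item[(iii)] We have $b_2=17$, $b_3=36$ and $\dim H^{1,1}_{\Ae}(X)\le17$.
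\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Proposition~\ref{hX}, the map $\partial\colon H^{0,2}(X)\to H^{1,2}(X)$ is injective. So the $(0,2)$-part of a closed $2$-form $\gamma$ equals $\db a$ for some $(0,1)$-form $a$. By conjugation, its $(2,0)$-part equals $\partial a'$ for some $(1,0)$-form $a'$. Then $\gamma-d(a+a')$ is a closed $(1,1)$-form. It has the de Rham class of $\gamma$ and the Aeppli class of $\gamma^{1,1}$.

It remains to show that a $(1,1)$-form $u$ with $\partial\db u=0$ is the $(1,1)$-part of a closed form. Consider the functional $[v]\mapsto\int_Xv\wedge\partial\bar\sigma$ on $H^{2,1}(X)$. It is nonzero by Proposition~\ref{hX} and Serre duality, so its kernel has dimension $17$. This kernel contains the class of every closed $(2,1)$-form. By Lemma~\ref{basis}, the classes $[v_0],\dots,[v_{16}]$ are independent, so they form a basis of the kernel. Since $\partial u$ is closed, we can write
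\[
\partial u=\sum_jk_jv_j+\db b,\qquad k_j\in\C,\quad b\in A^{2,0}(X).
\]
Integrating against each $\bar v_j$ gives $k_j=0$. Then $\partial b$ is a holomorphic $3$-form, so $\partial b=0$ and $db=\partial u$. The same argument applied to $\bar u$ gives a $(0,2)$-form $b'$ with $db'=\db u$. Thus $u-b-b'$ is closed.

(ii) Such a form pairs to zero with every closed $(1,1)$-form, hence by (i) with all of $H^{1,1}_{\Ae}(X)$. By (F3) its Bott--Chern class is zero.

(iii) Proposition~\ref{hX} gives $E_2^{2,0}=E_2^{0,2}=0$ and $\dim E_2^{1,1}\le17$, so $b_2\le17$. The classes of $\Omega,\bar\Omega,v_j,\bar v_j$ have an invertible intersection matrix, so $b_3\ge36$. By Lemma~\ref{top}, $0=e(X)=2+2b_2-b_3$. So both bounds are equalities. Finally, by (i), taking the $(1,1)$-part gives a surjection $H^2(X,\C)\to H^{1,1}_{\Ae}(X)$.
\end{proof}

\section{The deformation}\label{sec:def}

Define $\mu\in A^{0,1}(X,T^{1,0}X)$ by $\mu\lrcorner\Omega=v_0$. Then $\db\mu=0$.

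\begin{lemma}
There is a proper holomorphic submersion $\pi\colon\mathcal X\to\Delta$ with central fibre $X_0=X$ and Kodaira--Spencer class $[\mu]$.
\end{lemma}

\begin{proof}
We follow Tian and Todorov. Starting from $\mu_1=\mu$, we solve inductively
\[
\db\mu_k=\tfrac12\sum_{0<l<k}[\mu_l,\mu_{k-l}],\qquad \partial(\mu_k\lrcorner\Omega)=0 .
\]
The right side of the first equation is $\db$-closed, by the earlier equations and the Jacobi identity. By (F4), its contraction with $\Omega$ is a closed $\partial$-exact $(2,2)$-form. By Proposition~\ref{aep}(ii), this form is $\db\partial$-exact. So there is a solution $\mu_k$ for which $\mu_k\lrcorner\Omega$ is $\partial$-exact.

The series $\sum\mu_kt^k$ is a formal deformation of $X$. It is induced by a formal arc in the Kuranishi space with tangent vector $[\mu]$. By Artin's approximation theorem \cite{Ar}, there is a convergent arc with the same tangent vector. Pull back the Kuranishi family along this arc.
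\end{proof}

From now on we shrink $\Delta$ whenever necessary.

\begin{lemma}\label{van}
For $t\neq0$, the fibre $X_t$ has $h^{1,0}=h^{2,0}=h^{0,1}=h^{0,2}=0$ and trivial canonical bundle.
\end{lemma}

\begin{proof}
The first two numbers vanish by semicontinuity.

By Grauert's semicontinuity theorem, either $h^{0,1}(X_t)=0$ for all small $t\neq0$, or $h^{0,1}(X_t)=1$ for all small $t$. Suppose the latter. By Grauert's base change theorem, the class $[\bar\theta]\in H^1(X,\OO_X)$ extends to the first-order neighbourhood of $X$ in $\mathcal X$. On $(0,q)$-forms, the deformed Dolbeault operator is $\db\pm t\,\mu\lrcorner\partial$ modulo $t^2$. Hence $\mu\lrcorner\partial\bar\theta=\mu\lrcorner\bar c$ is $\db$-exact.

Contracting the identity $\bar c\wedge\Omega=0$ with $\mu$ gives $(\mu\lrcorner\bar c)\wedge\Omega=-\bar c\wedge v_0$. Also $\bar c\wedge\psi=0$ for degree reasons. Therefore
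\[
\int_X(\mu\lrcorner\bar c)\wedge\Omega\wedge\bar\theta
=-\int_Xc\wedge\bar c\wedge\theta\wedge\bar\theta=4I\ne0 .
\]
Since $\Omega\wedge\bar\theta$ is $\db$-closed, this is a contradiction. So $h^{0,1}(X_t)=0$ for $t\ne0$.

Now $0=\chi(\OO_{X_t})=1+h^{0,2}-h^{0,3}$, and $h^{0,3}\le1$ by semicontinuity. Hence $h^{0,2}=0$ and $h^{3,0}=h^{0,3}=1$. As $h^{3,0}$ is constant on $\Delta$, the form $\Omega$ extends to the nearby fibres, and the extension has no zeros.
\end{proof}

\begin{proposition}\label{ddbar}
For $t\ne0$, the fibre $X_t$ satisfies the $\partial\db$-lemma. Moreover $\dim H^{2,2}_{\BC}(X_t)=17$ for all $t\in\Delta$.
\end{proposition}

\begin{proof}
Fix $t\neq0$. We first prove two statements on $X_t$.

\smallskip
(A) \emph{If $v$ has type $(p,0)$ with $p\in\{1,2\}$ and $\partial\db v=0$, then $v$ is $\partial$-exact.}

Indeed, $\partial v$ is a $\partial$-exact holomorphic form of degree $2$ or $3$, so it is zero. Then $v$ is $\partial$-exact because $h^{0,p}=0$.

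\smallskip
(B) \emph{Every class in $H^{1,1}_{\Ae}(X_t)$ contains a closed form.}

Consider the map $H^2(X_t,\C)\to H^{1,1}_{\Ae}(X_t)$ which takes the $(1,1)$-part. A class in its kernel has a closed representative $\gamma^{2,0}+\gamma^{0,2}$. Both components are then closed, and they vanish because $h^{2,0}=0$. So the map is injective. By (F3) and Proposition~\ref{aep},
\begin{equation}\label{17}
17=b_2\le\dim H^{1,1}_{\Ae}(X_t)\le\dim H^{1,1}_{\Ae}(X_0)\le17 .
\end{equation}
Hence the map is bijective. Since $h^{0,2}=0$, every class in $H^2(X_t,\C)$ contains a closed $(1,1)$-form. This proves (B).

\smallskip
The assertion about $H^{2,2}_{\BC}$ follows from \eqref{17} and (F3).

The $\partial\db$-lemma holds if all the natural maps $H^{p,q}_{\BC}\to H^{p,q}_{\Ae}$ are injective. By (A), its conjugate, (B) and the maximum principle, these maps are surjective for $p+q\le2$. By duality they are injective for $p+q\ge4$. In bidegrees $(p,0)$ they are injective because $X_t$ has no nonzero $\partial$-exact holomorphic form.

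Up to conjugation, only the bidegrees $(p,1)$ with $p=1,2$ remain. Suppose that $\partial u+\db v$ is closed, where $u$ has type $(p-1,1)$ and $v$ has type $(p,0)$. Then $\partial\db u=0$ and $\partial\db v=0$. By (A), $\db v$ is $\partial\db$-exact. So is $\partial u$, by the conjugate of (A) if $p=1$ and by (B) if $p=2$.
\end{proof}

\section{Balanced metrics}\label{sec:bal}

A real $(2,2)$-form $\Theta$ on a threefold defines a Hermitian form $\xi\mapsto\Theta\wedge i\xi\wedge\bar\xi$ on $(1,0)$-covectors. Positivity of $\Theta$ means positivity of this Hermitian form. By (F5), we need a closed strictly positive $(2,2)$-form on $X_t$ for each small $t\ne0$. Fix a Hermitian metric $\omega$ on $\mathcal X$.

\begin{lemma}\label{back}
There is a smooth closed $(2,2)$-form $\Phi_0\ge0$ on $X$ which is strictly positive on $X\setminus(D_1\cup D_2)$.
\end{lemma}

\begin{proof}
The form $\sigma\wedge\bar\sigma$ is semipositive. It is closed by \eqref{dsigma}, because $\sigma$ is divisible by $\alpha$ and $\lambda$ is a multiple of $\alpha\wedge\bar\alpha$. Off $D_1\cup D_2$ it is positive on the covector $\tau$, because $\sigma\wedge\tau=\Omega$.

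The form $i\tau\wedge\bar\tau\wedge(i\alpha\wedge\bar\alpha+i\beta\wedge\bar\beta)$ on $M$ is closed and $\iota$-invariant. Near each fixed curve it equals $i\tau\wedge\bar\tau\wedge i\partial\db r^2$. Choose a smooth convex function $G$ on $[0,\infty)$ which vanishes to infinite order at $0$, with $G'>0$ on $(0,\infty)$ and $G'(r^2)=1$ for $r\ge1/20$. Over $B_j$, replace $i\partial\db r^2$ by
\[
i\partial\db\,G(r^2)\quad(j=1,2),\qquad\qquad i\partial\db\,G(r^2)-\epsilon\,\delta_j\quad(j\ge3).
\]
The first form is positive off $C_j$ and vanishes to infinite order along $C_j$. So its product with $i\tau\wedge\bar\tau$ is smooth across $D_j$. The second is a K\"ahler form on $B_j$ for small $\epsilon>0$.

We obtain a smooth closed semipositive $(2,2)$-form on $X$, whose kernel off $D_1\cup D_2$ is exactly $\C\tau$. Let $\Phi_0$ be its sum with $\sigma\wedge\bar\sigma$.
\end{proof}

\begin{lemma}\label{loc}
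For $j=1,2$ there are a neighbourhood $\mathcal U_j$ of $D_j$ in $\mathcal X$, a smooth real $(1,1)$-form $\eta_j$ on $\mathcal U_j\setminus D_j$ and a constant $c_0>0$ such that
\[
i\partial\db\eta_j\ge c_0\,|t|^{1/2}\,\omega^2\quad\text{on }X_t\cap\mathcal U_j,\qquad t\ne0 .
\]
\end{lemma}

\begin{proof}
Write $D=D_j$ and $C=C_j$.

\emph{Step 1: the normal bundle.}
The normal bundle $\mathcal N$ of $D$ in $\mathcal X$ is an extension
\[
0\to N_{D/X}\to\mathcal N\xrightarrow{d\pi}\OO_D\to0 .
\]
Its class is the image of the Kodaira--Spencer class in $H^1(D,N_{D/X})$. Contraction with $\Omega$ identifies $N_{D/X}$ with $K_D$, and takes this class, up to sign, to that of $v_0|_D=(\theta\wedge c)|_D$. Wedging with $\theta$ is a holomorphic isomorphism $\varpi^*K_C\cong K_D$. So the extension is the pull-back of the extension
\[
0\to K_C\to W\xrightarrow{\ \ell\ }\OO_C\to0
\]
with class $\pm[c|_C]\neq0$. A non-split extension of $\OO$ by $\OO(-2)$ on $\PP^1$ is $\OO(-1)^{\oplus2}$, so $W\cong\OO(-1)^{\oplus2}$.

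\emph{Step 2: positivity on the normal bundle.}
View $W=\OO(-1)^{\oplus2}$ as a subbundle of $C\times\C^4$, and let $\rho$ be the squared Euclidean norm. Off the zero section, the projection $W\to\C^4$ is an embedding. So $f=\rho^{1/4}$ is strictly plurisubharmonic there. Let $\omega_C$ be a K\"ahler form on $C$. On $\mathcal N\setminus D$ put
\[
\eta=f\,(i\theta\wedge\bar\theta+A\,\omega_C),
\]
where $\theta$ is pulled back from $D$ and $A>0$ is a constant.

Regard $\ell$ as a function on $W$ and on $\mathcal N$. Each level set of $\ell$ in $\mathcal N$ is a principal $E$-bundle over a smooth surface $\Sigma\subset W$, and $\Sigma\to C$ is a submersion. On such a level set,
\[
i\partial\db\eta=\bigl(i\partial\db f\wedge i\theta\wedge\bar\theta+R\bigr)+A\,i\partial\db f\wedge\omega_C .
\]
Each term of $R$ is a form pulled back from $\Sigma$, times at most one factor $\theta$ or $\bar\theta$.

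Call a covector $\xi$ horizontal if it is pulled back from $\Sigma$. For horizontal $\xi$ we have $R\wedge i\xi\wedge\bar\xi=0$ for degree reasons. So the bracket is positive definite on horizontal covectors. The form $i\partial\db f\wedge\omega_C$ is a positive volume form on $\Sigma$. So it is semipositive on the level set, and its kernel consists exactly of the horizontal covectors. Since $\{\rho=1\}\subset\mathcal N$ is compact, we can fix $A$ so large that $i\partial\db\eta$ is strictly positive on the level sets of $\ell$ at every point of $\{\rho=1\}$.

\emph{Step 3: rescaling.}
Let $\Psi$ be a smooth tubular neighbourhood map, from a neighbourhood of the zero section of $\mathcal N$ into $\mathcal X$, which induces the identity on $D$ and on $\mathcal N$. Let $\eta_j$ be the $(1,1)$-part of $\Psi_*\eta$. For small $s>0$ put $\Psi_s(\nu)=\Psi(s\nu)$.

Take local holomorphic coordinates $(y,x)$ on $\mathcal X$ with $D=\{x=0\}$, and the induced coordinates on $\mathcal N$. Then $\Psi(y,x)=(y+O(|x|),\,x+O(|x|^2))$. So $\Psi_s$, followed by the holomorphic map $(y,x)\mapsto(y,x/s)$, converges smoothly to the identity as $s\to0$. Hence, near $\{\rho=1\}$, the complex structures pulled back by $\Psi_s$ converge smoothly to that of $\mathcal N$, and $s^{-1}\pi\circ\Psi_s$ converges smoothly to $\ell$.

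The form $\eta$ is homogeneous of degree $1/2$ under dilations. Therefore
\[
s^{-1/2}\,\Psi_s^*(i\partial\db\eta_j)\longrightarrow i\partial\db\eta
\]
uniformly along $\{\rho=1\}$. The differentials of the maps $\Psi_s$ are uniformly bounded there. By Step 2, there is $c_1>0$ such that, for all small $s$, we have $i\partial\db\eta_j\ge c_1s^{1/2}\omega^2$ on the fibres of $\pi$ at every point of $\Psi_s(\{\rho=1\})$. At these points $|\pi|=O(s)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{bal}
For small $t\ne0$, the fibre $X_t$ is balanced.
\end{proposition}

\begin{proof}
Write $\Phi_0$ as a Bott--Chern harmonic form plus $i\partial\db\gamma$. By Proposition~\ref{ddbar} and (F3), the harmonic part extends to a smooth family of harmonic forms on the fibres. Extend $\gamma$ smoothly as well, and take real parts. This gives closed real $(2,2)$-forms $\Phi_t$ on $X_t$ which depend smoothly on $t\in\Delta$ and extend $\Phi_0$. Since $\Phi_0\ge0$, there is a constant $c_2$ with
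\[
\Phi_t\ge-c_2\,|t|\,\omega^2\quad\text{on }X_t .
\]

We may assume that $\mathcal U_1$ and $\mathcal U_2$ are disjoint. Choose cutoff functions $\chi_j$ with compact support in $\mathcal U_j$, equal to $1$ on an open neighbourhood $\mathcal U_j'$ of $D_j$. Put $\mathcal U'=\mathcal U_1'\cup\mathcal U_2'$. For $t\ne0$ the fibre $X_t$ does not meet $D_1\cup D_2$. So
\[
\Theta_t=\Phi_t+\epsilon\,i\partial\db(\chi_1\eta_1+\chi_2\eta_2)\big|_{X_t}
\]
is a smooth closed real $(2,2)$-form on $X_t$.

Outside $\mathcal U'$, the forms $\Phi_t$ are uniformly positive for small $t$ by Lemma~\ref{back}, and $i\partial\db(\chi_1\eta_1+\chi_2\eta_2)$ is bounded. Fix $\epsilon>0$ so small that $\Theta_t>0$ there for all small $t$. On $X_t\cap\mathcal U'$, Lemma~\ref{loc} gives
\[
\Theta_t\ge\bigl(\epsilon c_0|t|^{1/2}-c_2|t|\bigr)\,\omega^2,
\]
which is strictly positive for small $t\ne0$. Now apply (F5).
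\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertions on the topology and the canonical bundle follow from Lemma~\ref{top}, Proposition~\ref{aep} and Lemma~\ref{van}. Part (a) is Propositions~\ref{ddbar} and~\ref{bal}. Part (b) is Lemma~\ref{top}.

For (c), Proposition~\ref{hX} and Serre duality give the following values on $X_0$:
\[
\begin{array}{c|ccccccc}
k&0&1&2&3&4&5&6\\ \hline
\sum_{p+q=k}h^{p,q}&1&1&19&38&19&1&1\\
b_k&1&0&17&36&17&0&1
\end{array}
\]
By Proposition~\ref{hX}, the differential $d_1$ is nonzero on $E_1^{0,1}$ and $E_1^{0,2}$. By Serre duality it is also nonzero on $E_1^{2,2}$ and $E_1^{2,1}$. These four maps account for the whole difference $80-72$ between the two rows. So $E_1\ne E_2=E_\infty$.

The inequality $h^{p,q}_{\BC}+h^{p,q}_{\Ae}\ge h^{p,q}+h^{q,p}$ of \cite{AT}, together with (F3), gives
\[
\mathbf f_k(X_0)\ge2\Bigl(\sum_{p+q=k}h^{p,q}-b_k\Bigr)>0\qquad(1\le k\le5).
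\]
Finally, the map $H^{1,1}_{\BC}(X_0)\to H^2(X_0,\C)$ is onto by Proposition~\ref{aep}. Its kernel contains the class of $\bar c=d\bar\theta$, which is nonzero by Proposition~\ref{hX}. Hence $h^{1,1}_{\BC}>b_2$, and $\mathbf k_r(X_0)>0$ for all $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take the family $X_t\times\PP^{n-3}$. For $t\ne0$ the product metric is balanced, and the $\partial\db$-lemma holds by (F2). The central fibre contains the null-homologous divisor $D_1\times\PP^{n-3}$. This excludes sG metrics, by the argument of Lemma~\ref{top} with $\omega^{n-1}$ in place of $\omega^2$.
\end{proof}

\end{document}
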